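\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{known}{Theorem HNT}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\indmatch}{indmatch}

\title[Regularity of invariant chains of edge ideals]{A short proof of the regularity theorem\\ for invariant chains of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoang, Nguyen and Tran proved that the regularity along an $\Inc$-invariant chain of nonzero edge ideals is eventually constant, equal to $2$ or $3$, and determined which value occurs. We give a short proof, based on the fact that a cycle crosses a cut an even number of times. The proof reads the limit directly from the graph at the stability index $r$. It also replaces their quadratic bound for the onset of constancy by a linear one. For $r\ge4$ we show that the optimal bound is $3r-7$.
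\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field, and let $\Inc$ be the monoid of strictly increasing maps of the positive integers. For each $n\ge1$ let $G_n$ be a graph on $\{1,\dots,n\}$, with edge ideal $I_n\subseteq\Bbbk[x_1,\dots,x_n]$. The chain $(I_n)$ is \emph{$\Inc$-invariant} if, for $\ell\le n$, every $\pi\in\Inc$ with $\pi(\ell)\le n$ maps edges of $G_\ell$ to edges of $G_n$. Such a chain stabilizes \cite{HS}: there is an $r$ such that, for all $n\ge r$, the edges of $G_n$ are exactly the images of the edges of $G_r$ under the maps $\pi\in\Inc$ with $\pi(r)\le n$. The least such $r$ is the \emph{stability index}.

Throughout, $(I_n)$ is an eventually nonzero $\Inc$-invariant chain of edge ideals with stability index $r$. Let $E\neq\emptyset$ be the edge set of $G_r$, written as pairs $(i,j)$ with $i<j$. With $(i,j)$ ranging over $E$, put
\begin{gather*}
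a=\min i,\qquad s=\max i,\qquad p=\min j,\qquad b=\max j,\\
d=\min(j-i),\qquad D=\max(j-i).
\end{gather*}

\subsection*{Previous results}
Le, Nagel, Nguyen and R\"omer \cite{LNNR} conjectured that the regularity along any $\Inc$-invariant chain of homogeneous ideals is eventually linear. Hoang, Nguyen and Tran settled the case of edge ideals. Below, $\indmatch$ is the induced matching number.

\begin{known}[{\cite[Theorems 1.2, 1.3 and 7.1]{HNT}}]
For $n\ge N$, the regularity $\reg I_n$ is constant, equal to $2$ or $3$. It equals $2$ if and only if either $(a,b)\in E$, or $d=1$ and $\indmatch(G_{3r})=1$.
\end{known}

Here $N$ is an explicit number with $\max\{5r,2r(r-2)\}\le N\le 2(r^2+5r)$. The condition $(a,b)\in E$ is written $j_q=\max\{j_1,\dots,j_s\}$ in \cite{HNT}. The optimal threshold is left open in \cite[Remark 7.2]{HNT}, with the lower bound $3r-9$.

The proof in \cite{HNT} occupies five sections. It analyses induced matchings, excludes short anticycles, constructs long anticycles by four algorithms, finds a cochordal filtration, and ends with an induction over auxiliary chains. Later work determines the asymptotic depth and the homology of the independence complexes \cite{HHLNN}, and further graph invariants \cite{HKL}. We know of no other proof of the full theorem.

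\subsection*{What is new}
View each $(i,j)\in E$ as the interval $[i,j]$, and consider two conditions.
\begin{itemize}
\item[(A)] One interval \emph{contains} all the others; that is, $(a,b)\in E$.
\item[(B)] One interval \emph{meets} all the others; that is, some $(i,j)\in E$ has $i\le p$ and $j\ge s$.
\end{itemize}
Clearly (A) implies (B).

\begin{thm}\label{main}
Let $n\ge\max\{r,\ 2r-4+D-d\}$. Then
\begin{equation}\label{formula}
\reg I_n=
\begin{cases}
2&\text{if \textup{(A)} holds, or if $d=1$ and \textup{(B)} holds},\\
3&\text{otherwise.}
\end{cases}
\end{equation}
Moreover, if $d=1$, then \textup{(B)} holds if and only if $\indmatch(G_n)=1$.
\end{thm}

Since $D-d\le r-2$, this applies to all $n\ge\max\{r,3r-6\}$, in particular to $n=3r$ and to all $n\ge N$. So Theorem~\ref{main} contains Theorem HNT. Its proof, in Sections~\ref{sec:cut}--\ref{sec:proof}, is the main contribution of this paper. The linear threshold and the criterion in terms of $G_r$ alone are by-products. One extra case, treated in Section~\ref{sec:sharp}, gives the optimal threshold.

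\begin{thm}\label{sharp}
Formula \eqref{formula} holds for all $n\ge\max\{r,3r-7\}$. For every $r\ge4$ there is a chain with stability index $r$ for which it fails at $n=3r-8$.
\end{thm}

\subsection*{Tools and credits}
A \emph{hole} is an induced cycle of length at least $4$. For a graph $F$, let $\rho(F)$ be the regularity of the quotient by its edge ideal $I(F)$. Thus $\rho(F)=0$ if $F$ has no edges, and $\rho(F)=\reg I(F)-1$ otherwise. Isolated vertices do not affect $\rho$. We use two standard facts about arbitrary graphs.
\begin{itemize}
\item Fr\"oberg's theorem \cite{Fr}: $\rho(F)\le1$ if and only if the complement of $F$ has no hole.
\item The deletion inequality \cite[Lemma 3.1]{DHS}: for a vertex $u$ with closed neighbourhood $N_F[u]$,
\begin{equation}\label{deletion}
\rho(F)\le\max\{\rho(F-u),\ \rho(F-N_F[u])+1\}.
\end{equation}
\end{itemize}
Everything else is proved here, but some elementary ingredients are known. The edge rule \eqref{rule} is \cite[Lemma 3.3]{HNT}. Versions of the monotonicity statements in Lemma~\ref{basic} appear in \cite[Lemma 3.7]{HHLNN} and \cite[Section 3]{HKL}. The idea of applying \eqref{deletion} at an end of an extremal edge comes from \cite[Section 6]{HNT}. The new step is the cut of Lemma~\ref{cut}, together with its use in Lemmas~\ref{holes} and~\ref{exist}.

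\section{Long edges and a cut}\label{sec:cut}

Fix $n\ge r$ and put
\[
m=n-r,\qquad t=p+m.
\]
Intervals are intervals of integers, and a pair written $uv$ always has $u<v$. The pair $uv$ is an edge of $G_n$ if and only if some $(i,j)\in E$ satisfies
\begin{equation}\label{rule}
i\le u,\qquad v\le j+m,\qquad v-u\ge j-i.
\end{equation}
We call such an $(i,j)$ a \emph{witness} for $uv$. To verify the rule, rewrite it as $0\le u-i\le v-j\le m$. It is necessary because, for $\pi\in\Inc$ with $\pi(r)\le n$, the function $\pi(w)-w$ is nondecreasing and maps $[1,r]$ into $[0,m]$. It is sufficient because we may take $\pi(w)=w+u-i$ for $w<j$ and $\pi(w)=w+v-j$ for $w\ge j$.

All edges of $G_n$ lie in $V=[a,b+m]$. Let $G=G_n[V]$ be the induced subgraph, and let $H$ be the complement of $G$. We write $uv\in G$ or $uv\in H$ for edges. Call an edge $uv\in H$ \emph{long} if $v-u\ge D$.

\begin{lem}\label{basic}
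\leavevmode
\begin{enumerate}
\item[(i)] If $uv\in G$, then $uv'\in G$ for $v\le v'\le t$, and $u'v\in G$ for $s\le u'\le u$.
\item[(ii)] Every hole of $H$ has a vertex smaller than $s$ and a vertex larger than $t$.
\item[(iii)] If $uv$ is a long edge, then $u<s$ and $v>t$, and every pair $u'v'$ in $V$ with $u'\le u$ and $v'\ge v$ is a long edge. A long edge exists if and only if \textup{(A)} fails.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The same witness works, since $i\le s$ and $t\le j+m$ for all $(i,j)\in E$.

(ii) Let $y$ be the largest vertex of a hole, and let $u<v$ be its neighbours on the hole. Then $uv\in G$ but $uy\notin G$, so $y>t$ by (i). The smallest vertex is treated symmetrically.

(iii) A pair $uv$ in $V$ with $v-u\ge D$ belongs to $H$ exactly when no $(i,j)\in E$ has both $i\le u$ and $v\le j+m$. This persists when $u$ decreases or $v$ increases. A pair $(i,b)\in E$ gives $u<i\le s$, and a pair $(a,j)\in E$ gives $v>j+m\ge t$. Finally, a long edge exists if and only if $\{a,b+m\}$ is one, which means $(a,b)\notin E$.
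\end{proof}

From here to the end of Section~\ref{sec:proof} we assume the hypothesis of Theorem~\ref{main}, namely
\begin{equation}\label{hyp}
m\ge r-4+D-d.
\end{equation}
It enters only through the next lemma.

\begin{lem}\label{cut}
There is an integer $c$ with $s-1\le c\le t$ such that every edge $uv\in H$ with $u\le c<v$ is either long or satisfies
\begin{equation}\label{short}
v-u<d\qquad\text{and}\qquad s\le u<v\le t.
\end{equation}
\end{lem}

\begin{proof}
Choose $(k,k+d)\in E$ and put $c=\max\{k+D,\,r\}-2$. We have $1\le k\le s\le r-d$, $p\ge d+1$ and $D\le r-1$. Together with \eqref{hyp}, these give
\[
r-2\le c\le m+2\qquad\text{and}\qquad c\le k+r-3.
\]
In particular $s-1\le c\le t$. Let $uv\in H$ with $u\le c<v$ and $v-u<D$. Then
\[
u\ge c+2-D\ge k,\qquad v\le c+D-1\le k+r-4+D\le k+d+m.
\]
Since $(k,k+d)$ is not a witness for $uv$, we must have $v-u<d$. Hence $u\ge c+2-d\ge r-d\ge s$ and $v\le c+d-1\le m+d+1\le t$.
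\end{proof}

Fix such a $c$. An edge $uv\in H$ \emph{crosses} if $u\le c<v$. Every long edge crosses, by Lemma~\ref{basic}(iii). We call the other crossing edges \emph{short}; they satisfy \eqref{short}.

\section{The holes of the complement}

\begin{lem}\label{holes}
Let $C$ be a hole of $H$. Then:
\begin{enumerate}
\item[(i)] two vertices of $C$ in $[a,t]$ are adjacent in $G$;
\item[(ii)] either \textup{(B)} fails, or $d\ge2$ and \textup{(A)} fails.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x<x'$ be the two smallest vertices of $C$, and $y'<y$ the two largest. By Lemma~\ref{basic}(ii), $x<s$ and $y>t$, so $x\le c<y$. Hence $C$ has a positive even number of crossing edges. Recall that $C$ is induced and contains no triangle.

\smallskip
\emph{Case 1: $C$ has a short edge $uv$.} The three vertices $x<u<v$ lie in $[a,t]$ and do not form a triangle in $H$. This proves (i).

Since $v-u<d$, we have $d\ge2$, and by \eqref{rule} every vertex strictly between $u$ and $v$ is adjacent in $H$ to both. So no vertex of $C$ lies between them. Thus $u$ and $v$ are the vertices of $C$ nearest to the cut on each side, and $uv$ is the only short edge of $C$. A second crossing edge must therefore be long, and so (A) fails.

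\smallskip
\emph{Case 2: all crossing edges of $C$ are long.} We use Lemma~\ref{basic}(iii) repeatedly. First, $xy$ is a long edge. A second crossing edge avoids $x$ or $y$, so $x'y$ or $xy'$ is a long edge.

In fact both are. Suppose $x'y$ is long. Then $xx'\in G$, as $C$ has no triangle. By Lemma~\ref{basic}(i), $x$ is adjacent in $G$ to every other vertex of $C$ in $[a,c]$. So both edges of $C$ at $x$ cross, and hence $xy'$ is long. The converse is symmetric, using $c+1\ge s$ in place of $c\le t$.

We now have three crossing edges $xy$, $x'y$ and $xy'$. By parity there is a fourth. It avoids $x$ and $y$, which already have two neighbours on $C$. Hence $x'y'$ is long too.

As $C$ has no triangle, $xx'$ and $y'y$ are edges of $G$. Since $x'\le c\le t$, this proves (i). Applying \eqref{rule} to these two edges gives $x'\ge p$ and $y'\le s+m$. Since $y'-x'\ge D$, a pair $(i,j)\in E$ with $i\le p$ and $j\ge s$ would be a witness for $x'y'$. So (B) fails.
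\end{proof}

\begin{lem}\label{exist}
If \textup{(B)} fails, then $H$ has a hole of length $4$. If $d\ge2$ and \textup{(A)} fails, then $H$ has a hole.
\end{lem}

\begin{proof}
Suppose (B) fails, and choose $(i,p),(s,j)\in E$. Then $p<s$, since otherwise $(i,p)$ would satisfy (B). So $\{i,p\}$ and $\{s+m,j+m\}$ are disjoint edges of $G$. A witness for a pair joining them would satisfy (B). Hence these four vertices form a hole of $H$.

Now suppose that $d\ge2$ and (A) fails. Choose a long edge $uv$ with $v-u$ minimal. Since $v-u\ge D\ge d\ge2$, the sequence $u,u+1,\dots,v$ is a path in $H$ avoiding the edge $uv$. Take a shortest path in $H$ from $u$ to $v$ that stays in $[u,v]$ and avoids this edge. Together with $uv$ it forms an induced cycle.

If this cycle were a triangle $u<w<v$, then one of $uw$ and $wv$ would cross. That edge is not long, by minimality. It is not short either, because $u<s$ and $v>t$. So the cycle is a hole.
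\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We first show that $\rho(G[W])\le2$ for all $W\subseteq V$, by induction on $|W|$. We may assume that $G[W]$ has an edge. Choose one, $uv$, with $v$ minimal, and put $W'=W\setminus N_G[u]$.

Suppose $H[W']$ has a hole. By Lemma~\ref{holes}(i), $G[W']$ has an edge $u'v'$ with $v'\le t$. Minimality gives $v\le v'$, so $uv'\in G$ by Lemma~\ref{basic}(i). This contradicts $v'\in W'$. Thus $\rho(G[W'])\le1$ by Fr\"oberg's theorem, and \eqref{deletion} completes the induction. Taking $W=V$ gives $\reg I_n\in\{2,3\}$.

By Fr\"oberg's theorem, $\reg I_n=3$ if and only if $H$ has a hole. By Lemmas~\ref{holes}(ii) and~\ref{exist}, this happens if and only if either (B) fails, or $d\ge2$ and (A) fails. Since (A) implies (B), this is \eqref{formula}.

Finally, let $d=1$. Induced matchings of size two in $G_n$ correspond to holes of length $4$ in $H$. If (B) holds there is no hole, by Lemma~\ref{holes}(ii). If (B) fails there is one of length $4$, by Lemma~\ref{exist}. This proves Theorem~\ref{main}, and with it Theorem HNT. \qed

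\section{The optimal threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Theorem~\ref{main} leaves only the case $n=3r-7$, $r\ge4$, $D=r-1$, $d=1$. Here $m=2r-7$ and $(1,r)\in E$. So (A) holds, and we must show that $H$ has no hole. By \eqref{rule}, every $uv\in H$ has $v-u\le r-2$, and each $(k,k+1)\in E$ makes $[k,k+2r-6]$ a clique of $G$.

Suppose $E$ contains both $(1,2)$ and $(r-1,r)$. Then $[1,2r-5]$ and $[r-1,n]$ are cliques of $G$. So the only possible edge of $H$ is $\{r-2,2r-4\}$, and there is no hole.

Otherwise choose $(k,k+1)\in E$ and put $z=k+r-3$. Then $s\le z\le t$. Indeed, $z<s$ would force $k=1$ and $s=r-1$, while $z>t$ would force $k=r-1$ and $p=2$; either puts us in the previous case. By Lemma~\ref{basic}(ii), which holds for all $n\ge r$, a hole has vertices on both sides of $z$. A cycle stays connected when a vertex is removed, so the hole has an edge $uv$ with $u<z<v$. Since $v-u\le r-2$, both $u$ and $v$ lie in $[k,k+2r-6]$. This is a clique of $G$, a contradiction.

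For sharpness, let $r\ge4$. Take the chain generated by $E=\{(1,r),(2,3)\}$, with $I_n=0$ for $n<r$; it is a variant of the example in \cite[Remark 7.5]{HNT}. Its stability index is $r$, and (A) holds, so \eqref{formula} gives the value $2$. For $n=3r-8$, rule \eqref{rule} says that $uv\in G_n$ if and only if $v-u\ge r-1$ or $u,v\in[2,2r-5]$. Hence $\{1,2r-4\}$ and $\{r-2,r-1\}$ form an induced matching, and $\reg I_{3r-8}\ge3$ by Fr\"oberg's theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DHS}
H.~Dao, C.~Huneke and J.~Schweig,
\emph{Bounds on the regularity and projective dimension of ideals associated to graphs},
J. Algebraic Combin. \textbf{38} (2013), 37--55.

\bibitem{Fr}
R.~Fr\"oberg,
\emph{On Stanley--Reisner rings},
in: Topics in Algebra, Banach Center Publ. \textbf{26}, Part 2 (1990), 57--70.

\bibitem{HS}
C.~J. Hillar and S.~Sullivant,
\emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications},
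Adv. Math. \textbf{229} (2012), 1--25.

\bibitem{HHLNN}
T.~Q. Hoa, D.~T. Hoang, D.~V. Le, H.~D. Nguyen and T.~T. Nguyen,
\emph{Asymptotic depth of invariant chains of edge ideals},
arXiv:2409.06252 (2024).

\bibitem{HKL}
D.~T. Hoang, M.~Koley and D.~V. Le,
\emph{Invariant chains of graphs},
arXiv:2608.17354 (2026).

\bibitem{HNT}
D.~T. Hoang, H.~D. Nguyen and Q.~H. Tran,
\emph{Asymptotic regularity of invariant chains of edge ideals},
arXiv:2212.06621 (2022).

\bibitem{LNNR}
D.~V. Le, U.~Nagel, H.~D. Nguyen and T.~R\"omer,
\emph{Castelnuovo--Mumford regularity up to symmetry},
Int. Math. Res. Not. \textbf{2021}, no.~14, 11010--11049.

\end{thebibliography}

\end{document}
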